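\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{BT}{Besicovitch's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cant}{2^{\N}}
\newcommand{\Str}{2^{<\N}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\BES}{\mathsf{BES}}

\title{A Minimal Subset Approach to Besicovitch's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By deleting cylinders greedily, we give a short proof of the theorem of Gruner and Reimann that Besicovitch's Theorem on subsets of finite Hausdorff measure is provable in $\ACA_0$, with a witness computable from one jump of the given set. The point is that a closed set in Cantor space which is minimal subject to having Hausdorff $\delta$-measure at least $c$ has Hausdorff measure exactly $c$. We also show that the jump is necessary, and that the theorem is not provable in $\WKL_0$.
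\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics asks which set existence axioms a theorem needs. The question is of particular interest when the usual proof produces its witness through infinitely many successive approximations, each defined from the one before. Geometric measure theory offers a good example. Besicovitch~\cite{Bes} proved in 1952 that a closed set of infinite Hausdorff measure has a closed subset of positive finite measure, and Davies~\cite{Dav} extended this to analytic sets. Besicovitch trims the set once at every scale and intersects the results. Carried out directly, this uses a new Turing jump at each scale.

Gruner and Reimann~\cite{GR} recently showed that much less is needed. The purpose of this paper is to give a simpler proof of their two main results.

\begin{theorem*}[Gruner and Reimann]
$\ACA_0$ proves Besicovitch's Theorem for Cantor space: if $s>0$, $F \subseteq \Cant$ is nonempty and closed, and $0 \leq c \leq \mathcal{H}^s(F)$ is real, then $\mathcal{H}^s(E)=c$ for some nonempty closed $E \subseteq F$.
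\end{theorem*}

\begin{theorem*}[Gruner and Reimann]
If moreover $s$ and $c$ are computable and $T$ is a tree for $F$, then $E$ can be chosen to have a tree computable from $T'$.
\end{theorem*}

The proof in~\cite{GR}, the only earlier one we know of, is a Baire Category argument in the space of subtrees of $T$. It uses an approximate intermediate value property of the $\delta$-measures to show that certain monotone functions attain their infima. From this it derives that the sets which are ``thin'' at a given scale are dense. An induction on scales then yields a sequence of dense open sets, whose intersection contains the witness.

None of these steps is needed below. Fix a scale at which $F$ has $\delta$-measure at least $c>0$. Go through the cylinders one at a time, and delete each one whose deletion keeps this $\delta$-measure at least $c$. Every decision is a $\Pi^0_1$ question about $T$, so the complexity bounds are immediate. What remains is a minimal set, and one exchange of covers shows that its Hausdorff measure is $c$. The whole argument consists of Lemmas~\ref{lem:exists} and~\ref{lem:measure}, and it takes only definitions from~\cite{GR}.

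\medskip
Several ideas here have earlier sources. The aim of making the $\delta$-measure stay constant from one scale to the next is Besicovitch's; see also~\cite{Rog}. Step~2 of Lemma~\ref{lem:measure} establishes the thinness condition of~\cite{GR}. The deletion procedure is the usual proof of Brouwer's reduction theorem (see~\cite{Why}), and Dzhafarov and Mummert~\cite[Section~2]{DM} use the same recursion to obtain maximal sets for properties of finite character in second order arithmetic. An extremal object also appears in Howroyd's proof for general metric spaces~\cite{How}, which works with extreme points of a convex set of measures. Our contribution is the observation that minimality under inclusion, at a single scale, already forces thinness at all finer scales.

\medskip
Gruner and Reimann ask whether Besicovitch's Theorem implies $\ACA_0$, and whether it might be provable in $\WKL_0$. A separate argument at the end of the paper gives the following.

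\begin{theorem*}
Over $\WKL_0$, Besicovitch's Theorem is equivalent to $\ACA_0$. The same holds over $\RCA_0$ if closed subsets are required to be coded by subtrees.
\end{theorem*}

\subsection*{Formalization}
Except in Section~\ref{ssec:lower}, we reason in $\ACA_0$. Statements about Turing reducibility are read off from the same proofs, interpreted in the standard model.

\section{Background and Preliminaries}

\subsection{Closed Sets and their Representations}

We refer to~\cite{Sim} for the systems $\RCA_0$, $\WKL_0$ and $\ACA_0$. A closed set is given by a tree $T \subseteq \Str$, as the set $[T]$ of its paths. It is \emph{nontrivial} if $T$ is infinite, which in $\WKL_0$ is the same as being nonempty. Real numbers are given by rapidly converging sequences of rationals, and we identify a real with such a sequence when it is used as an oracle.

Write $N_\sigma$ for the cylinder of sequences extending $\sigma$, and $N_V = \bigcup_{\sigma \in V} N_\sigma$ for $V \subseteq \Str$. A string counts as a prefix of itself. We say that $V$ \emph{covers} $[T]$ if $[T] \subseteq N_V$. The strings of $T$ with no prefix in $V$ form a tree for $[T] \setminus N_V$. By Weak K\"onig's Lemma for this tree, $V$ covers $[T]$ if and only if
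\begin{equation}\label{eq:cover}
\text{for some $m$, every string of length $m$ in $T$ has a prefix in $V$.}
\end{equation}
In particular, covering is a $\Sigma^0_1$ condition, and every cover has a finite subcover.

\subsection{Hausdorff Measure and its Representations}

\begin{definition}
Let $s>0$. The \emph{weight} of a finite set $V \subseteq \Str$ is
\[
W(V) = \sum_{\sigma \in V} 2^{-s|\sigma|}.
\]
An \emph{$n$-cover} of a closed set $F$ is a finite set of strings, all of length at least $n$, which covers $F$. Put
\[
H^s_n(F) = \inf\{W(V) : V \text{ is an $n$-cover of } F\},
\qquad
\mathcal{H}^s(F) = \lim_{n \to \infty} H^s_n(F).
\]
\end{definition}

The sequence $\langle H^s_n(F) \rangle_{n \in \N}$ exists by arithmetical comprehension. It is nondecreasing, and its limit may be infinite. By compactness, $H^s_n$ is the usual Hausdorff $2^{-n}$-measure. In~\cite{GR} it is defined as the limit, as $m \to \infty$, of the least weight of a set of strings with lengths in $[n,m]$ that satisfies~\eqref{eq:cover} at level $m$. This is the same number, because~\eqref{eq:cover} persists when $m$ is increased.

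\section{Minimal Closed Sets}

Throughout this section, fix reals $s, c > 0$ and a number $k \in \N$.

\begin{definition}
A closed set is \emph{large} if each of its $k$-covers has weight at least $c$. A large set $E$ is \emph{minimal} if $E \setminus N_\tau$ fails to be large whenever $N_\tau$ meets $E$.
\end{definition}

Thus $F$ is large exactly when $H^s_k(F) \geq c$. Closed supersets of large sets are large. Large sets are nonempty, since $W(\emptyset) = 0 < c$.

\begin{lemma}[$\ACA_0$]\label{lem:exists}
If $F = [T]$ is large, there is a subtree $S \subseteq T$ such that $E=[S]$ is minimal. Moreover, $S$ can be chosen computable from $(T \oplus s \oplus c)'$.
\end{lemma}

\begin{proof}
Let $G$ be the set of finite $D \subseteq \Str$ for which $F \setminus N_D$ is large. A finite set $D$ lies outside $G$ if and only if there is a finite set $V$ of strings of length at least $k$ such that $W(V) < c$ and $D \cup V$ covers $F$. By~\eqref{eq:cover}, this is $\Sigma^0_1$ in $T \oplus s \oplus c$. So $G$ exists, and it is computable from $(T \oplus s \oplus c)'$.

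List the strings as $\sigma_0, \sigma_1, \dots$, by length and then lexicographically. Define $D_0 = \emptyset$ and
\[
D_{i+1} =
\begin{cases}
D_i \cup \{\sigma_i\} & \text{if } D_i \cup \{\sigma_i\} \in G,\\
D_i & \text{otherwise.}
\end{cases}
\]
By induction, $D_i \in G$ for all $i$. The set $D = \bigcup_i D_i$ is computable from $G$, as $\sigma_i \in D$ if and only if $\sigma_i \in D_{i+1}$. Let $S$ consist of the strings of $T$ with no prefix in $D$. Then $S$ is computable from $T \oplus G$, and $E = [S] = F \setminus N_D$.

If $V$ is a $k$-cover of $E$, then $D \cup V$ covers $F$. By compactness, so does some $D_i \cup V$, and $D_i \in G$ gives $W(V) \geq c$. Hence $E$ is large.

If $N_{\sigma_i}$ meets $E$, then $\sigma_i \notin D$, so $F \setminus N_{D_i \cup \{\sigma_i\}}$ is not large. Neither is its subset $E \setminus N_{\sigma_i}$. Hence $E$ is minimal.
\end{proof}

\begin{lemma}[$\ACA_0$]\label{lem:measure}
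If $E$ is minimal, then $H^s_n(E) = c$ for all $n \geq k$.
\end{lemma}

\begin{proof}
\textit{Step 1:} $H^s_k(E) = c$.

\smallskip
Suppose $|\tau| \geq k$ and $N_\tau$ meets $E$. By minimality, $E \setminus N_\tau$ has a $k$-cover of weight less than $c$. Adding $\tau$ to it gives $c \leq H^s_k(E) < c + 2^{-s|\tau|}$. As $E$ is nonempty, $\tau$ can be taken arbitrarily long.

\medskip
\textit{Step 2:} If $|\sigma| \geq k$ and $\epsilon > 0$, then $E \cap N_\sigma$ is covered by a finite set of proper extensions of $\sigma$ with weight less than $2^{-s|\sigma|} + \epsilon$.

\smallskip
If $N_\sigma$ misses $E$, take the empty set. Otherwise choose $\tau \supsetneq \sigma$ such that $N_\tau$ meets $E$ and $2^{-s|\tau|} < \epsilon$. By minimality, $E \setminus N_\tau$ has a $k$-cover $U$ with $W(U) < c$. No prefix of $\tau$ belongs to $U$, for then $U$ would cover the large set $E$. So $U$ splits into a set $U_{\mathrm{in}}$ of proper extensions of $\sigma$ and a set $U_{\mathrm{out}}$ of strings incompatible with $\sigma$. It follows that $U_{\mathrm{in}} \cup \{\tau\}$ covers $E \cap N_\sigma$, and that $U_{\mathrm{out}} \cup \{\sigma\}$ is a $k$-cover of $E$. Since $E$ is large,
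\[
W(U_{\mathrm{in}}) + W(U_{\mathrm{out}}) < c \leq 2^{-s|\sigma|} + W(U_{\mathrm{out}}).
\]
Thus $W(U_{\mathrm{in}}) < 2^{-s|\sigma|}$, and $U_{\mathrm{in}} \cup \{\tau\}$ is as required.

\medskip
\textit{Step 3:} $H^s_{n+1}(E) = H^s_n(E)$ for $n \geq k$.

\smallskip
Given an $n$-cover $V$ of $E$ and $\epsilon > 0$, replace each $\sigma \in V$ by the set from Step~2. The result is an $(n+1)$-cover of $E$ with weight at most $W(V) + |V|\epsilon$. Hence $H^s_{n+1}(E) \leq H^s_n(E)$, and the reverse inequality always holds.

\smallskip
The lemma follows from Steps~1 and~3 by arithmetical induction on $n$.
\end{proof}

\section{Besicovitch's Theorem}

\subsection{The Upper Bound}

We use the formulation from~\cite[Section~4.2]{GR}, in which $F$ may have finite measure and $c$ may be zero.

\begin{BT}[$\BES$]
Let $F = [T]$ be a nontrivial closed set, and let $s > 0$ and $c \geq 0$ be reals with $c \leq \mathcal{H}^s(F)$. Then there is a nontrivial closed set $E = [S] \subseteq F$ with $\mathcal{H}^s(E) = c$.
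\end{BT}

The assumption $s>0$ cannot be dropped, since $\mathcal{H}^0$ is counting measure.

\begin{theorem}\label{thm:main}
$\BES$ is provable in $\ACA_0$. Moreover, $S$ can be chosen to be a subtree of $T$ computable from $(T \oplus s \oplus c)'$, and so from $T'$ when $s$ and $c$ are computable.
\end{theorem}

\begin{proof}
If $c > 0$ and $H^s_k(F) \geq c$ for some $k$, apply Lemmas~\ref{lem:exists} and~\ref{lem:measure}. If $H^s_k(F) < c$ for all $k$, then $\mathcal{H}^s(F) = c$ and we take $S = T$.

If $c = 0$, let $S$ be the set of prefixes of the leftmost path of $T$. This path exists in $\ACA_0$ and is computable from $T'$, since it is found by asking at each node whether $T$ is infinite above the left child. Every sufficiently long prefix of the path is by itself an $n$-cover of $[S]$, so $H^s_n([S]) = 0$ for all $n$.
\end{proof}

This completes the proof of the two theorems of Gruner and Reimann.

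\subsection{The Lower Bound}\label{ssec:lower}

We now show that the jump cannot be avoided, even if $F$ has infinite measure and we ask only for some subset of positive finite measure. The example is a Cantor set with a controlled branching rate, of the kind used by Kjos-Hanssen and Reimann~\cite{KR} to classify index sets.

In $\RCA_0$ a tree may lack paths and infima may not exist. As in~\cite{GR}, we therefore take~\eqref{eq:cover} as the definition of covering a tree, and read inequalities between measures as statements about weights. A tree has \emph{infinite measure} if for every $C$ there is an $n$ such that all its $n$-covers have weight at least $C$. It has \emph{positive finite measure} if there are $k \in \N$ and rationals $q, C > 0$ such that all its $k$-covers have weight at least $q$, while for each $n$ it has an $n$-cover of weight less than $C$.

\begin{proposition}\label{prop:lower}
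Let $s = 1/2$. Over $\RCA_0$, the statement that every tree of infinite measure has a subtree of positive finite measure implies $\ACA_0$.
\end{proposition}

\begin{proof}
It suffices to show that each one-to-one $f : \N \to \N$ has a range \cite[Lemma~III.1.3]{Sim}. Put
\[
d(t) = \min\Bigl\{t,\ \min_u \bigl(f(u) + |t-u|\bigr)\Bigr\}.
\]
Only $u \leq 2t$ can affect the value, so $d$ is computable from $f$. We have $d(0) = 0$, $|d(t+1) - d(t)| \leq 1$ and $d(t) \leq f(t)$. Also $d(t) \to \infty$. Indeed, given $e$, injectivity yields a $b$ with $f(u) > e$ for all $u > b$ (by bounded $\Sigma^0_1$ comprehension and $\Sigma^0_1$ bounding), and then $d(t) > e$ for $t > b+e$.

Let $A \subseteq \N$ contain, for each $t$, exactly the first $1 + d(t+1) - d(t)$ of the two numbers $2t, 2t+1$. Let $a(m)$ be the number of elements of $A$ below $m$. Then $a(2t+1) \geq a(2t) = t + d(t)$, so $a(m) - m/2 \to \infty$. Let $T$ be the tree of strings which are $0$ at every position outside $A$. For a subtree $S \subseteq T$, let $p_m(S)$ be $2^{-a(m)}$ times the number of strings of length $m$ in $S$. This is nonincreasing in $m$, and $p_m(T) = 1$.

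Given $e$, choose $n$ with $a(j) \geq j/2 + e$ for all $j \geq n$. A string $\sigma$ has at most $2^{a(m) - a(|\sigma|)}$ extensions of length $m \geq |\sigma|$ in $T$. So if $V$ is an $n$-cover of a subtree $S$, then for all sufficiently large $m$,
\begin{equation}\label{eq:mass}
p_m(S) \leq \sum_{\sigma \in V} 2^{-a(|\sigma|)} \leq 2^{-e}\, W(V).
\end{equation}
Taking $S = T$ shows that $T$ has infinite measure.

Now let $S \subseteq T$ have positive finite measure, witnessed by $k, q, C$. Applying~\eqref{eq:mass} to covers of weight less than $C$ gives $p_m(S) \to 0$. For $t \geq k$, the strings of length $2t$ in $S$ form a $k$-cover of weight $2^{d(t)} p_{2t}(S)$, and hence
\[
q \leq 2^{f(t)} p_{2t}(S).
\]
Let $g(e)$ be the least $t \geq k$ with $p_{2t}(S) < 2^{-e} q$. Then $f(t) > e$ for all $t \geq g(e)$. So $e$ is in the range of $f$ if and only if $f(t) = e$ for some $t < g(e)$, and the range exists by $\Delta^0_1$ comprehension.
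\end{proof}

\begin{corollary}
\leavevmode
\begin{enumerate}
\item $\BES$, with $S$ required to be a subtree of $T$, is equivalent to $\ACA_0$ over $\RCA_0$.
\item $\BES$ is equivalent to $\ACA_0$ over $\WKL_0$. In particular, it is not provable in $\WKL_0$.
\item There is a computable tree $T$ with $\mathcal{H}^{1/2}([T]) = \infty$ such that every tree $S$ with $[S] \subseteq [T]$ and $0 < \mathcal{H}^{1/2}([S]) < \infty$ computes $\emptyset'$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}, using $\BES$ with $s = 1/2$ and $c = 1$. If $[S] \subseteq [T]$, then $S$ and $S \cap T$ have the same paths, so in $\WKL_0$ they have the same covers. This gives (2), as $\WKL_0$ is strictly weaker than $\ACA_0$. For (3), let $f$ be a computable one-to-one enumeration of $\emptyset'$, and apply the proof of Proposition~\ref{prop:lower} to $S \cap T$.
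\end{proof}

Step~2 of Lemma~\ref{lem:measure} relies on the fact that two cylinders are either nested or disjoint. Our argument therefore does not address the problem, also raised in~\cite{GR}, of the complexity of Besicovitch's Theorem in arbitrary compact metric spaces.

\end{document}
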